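\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{T}{Theorem}
\newtheorem{Proposition}[T]{Proposition}
\newtheorem{Lemma}[T]{Lemma}

\newcommand{\cc}{\mathcal{C}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\leb}{\operatorname{Leb}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A Short Proof of the Finiteness of Attractors]
{A Short Proof of the Finiteness of Attractors for Interval Maps with Discontinuities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Brand\~ao, Palis and Pinheiro that almost every orbit of a piecewise $C^3$ interval map with negative Schwarzian derivative has one of finitely many attractors as its limit set. Discontinuities, flat critical points and wandering intervals are allowed. The proof uses no induced maps and no modification of the map. It also shows that the set of points left out is $\sigma$-porous.
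\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When finitely many attractors capture almost every orbit of a system, the study of its typical long-term behavior splits into finitely many problems. Palis \cite{Pa} conjectured that this happens for a dense set of smooth systems. On the interval, under the assumption of negative Schwarzian derivative, it happens for every map.

For smooth maps with non-flat critical points, this goes back to Blokh-Lyubich \cite{BL89,BL91}. Lyubich \cite{Ly} and van Strien-Vargas \cite{vSV} described the non-periodic attractors without the Schwarzian condition. Discontinuous maps appear as quotients of return maps of flows, as in Guckenheimer-Williams \cite{GW}, and contracting Lorenz maps were treated by St.~Pierre \cite{StP}. The main obstacle for discontinuous maps is that they may have wandering intervals.

Brand\~ao, Palis and Pinheiro \cite{BPP} overcame this obstacle. They first use the ergodicity of induced Markov maps to show that a typical limit set, unless it is periodic or a cycle of intervals, lies in the closure of the critical orbits. This does not yet give finiteness, because the closure may contain infinitely many limit sets. To single out finitely many, they develop a ``parallax argument'': the map is modified near the critical points that an orbit avoids, and further induced maps rule out the singular orbits created by the modification. Induced maps are also the basis of the later results for non-flat piecewise $C^2$ maps in \cite{BPP19,Pi}.

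Here we replace these constructions by an argument about a single orbit. Let $r_n(x)$ be the distance from $f^n(x)$ to the boundary of the image of the branch of $f^n$ that contains $x$. Our main observation, Proposition~\ref{PropSmall}, is that \emph{the points with $r_n(x)\to0$ have only finitely many different limit sets}. This holds with no exceptional points, and the proof uses only that the branches are continuous and strictly monotone. The other points are handled by Koebe's estimate.

Sorting points by whether their branches return to a definite size is a classical idea for smooth maps, and so is the use of Koebe's estimate and density points when they do; see Blokh-Lyubich \cite{BL91}, Guckenheimer-Johnson \cite{GJ}, Keller \cite{Ke} and Martens \cite{Ma}. The closest precedent for our approach is the work of Blokh-Misiurewicz \cite{BM}. For continuous maps without wandering intervals, they relate the limit sets of points with $r_n(x)\to0$ to those of critical points. For discontinuous maps, the description of attractors by one-sided critical orbits is due to \cite{BPP}. Our contribution is the direct way of reaching such a description.

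\subsection{Statement of the main results}

Throughout, $f:[0,1]\to[0,1]$ is a map and $\cc_f\subset(0,1)$ is a finite set, with $d$ elements. We assume that on $[0,1]\setminus\cc_f$ the map is a $C^3$ local diffeomorphism and
$$Sf=\frac{f'''}{f'}-\frac32\bigg(\frac{f''}{f'}\bigg)^2<0.$$
Nothing is assumed at the points of $\cc_f$.

We write $\omega(x)$ for the set of limit points of the sequence $(f^n(x))_{n\ge0}$. The \emph{basin} of a compact set $A$ is $\beta(A)=\{x\,;\,\omega(x)\subset A\}$. The set $A$ is an \emph{attractor}, in the sense of Milnor \cite{Mi}, if $\leb(\beta(A))>0$ and $\leb(\beta(A)\setminus\beta(A'))>0$ for every closed $A'\subsetneq A$.

\begin{maintheorem}[{Brand\~ao-Palis-Pinheiro, the main theorem of \cite{BPP}}]\label{ThmA}
The map $f$ has finitely many attractors $A_1,\dots,A_n$ such that $\omega(x)\in\{A_1,\dots,A_n\}$ for Lebesgue almost every $x$. In particular,
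$$\leb\big(\beta(A_1)\cup\dots\cup\beta(A_n)\big)=1.$$
\end{maintheorem}

The proof gives a stronger statement at no extra cost. A set $E$ is \emph{porous at} $x$ if there are intervals $B_i\ni x$ with $|B_i|\to0$ and intervals $G_i\subset B_i\setminus E$ with $\inf_i|G_i|/|B_i|>0$. It is \emph{porous} if it is porous at each of its points. Such a set is nowhere dense. It also contains no density point of $\overline E$, so it is null by the Lebesgue density theorem. Thus a \emph{$\sigma$-porous} set, that is, a countable union of porous sets, is both null and meager.

\begin{maintheorem}\label{ThmB}
There are a $\sigma$-porous set $N$ and a family $\cf$ of at most $d+2^{2d+2}-1$ compact sets such that $\omega(x)\in\cf$ for every $x\in[0,1]\setminus N$.
\end{maintheorem}

The finer results of \cite{BPP} on the special case of contracting Lorenz maps are not treated here.

\subsection{An outline of the paper}

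Section~\ref{SecPre} fixes the notation and proves three standard lemmas in the form we need. Section~\ref{SecDich} treats the case $r_n(x)\to0$ in Proposition~\ref{PropSmall}, and the opposite case in Proposition~\ref{PropLarge}. Section~\ref{SecProof} counts the limit sets. Periodic attractors need no separate discussion, so Singer's theorem \cite{Si} is not used. The only result beyond calculus that we take for granted is the Lebesgue density theorem.

\section{Notation and preliminary facts}\label{SecPre}

Let $C=\cc_f\cup\{0,1\}$. On each of the $d+1$ components of $[0,1]\setminus C$, the map $f$ is continuous, strictly monotone and bounded, hence uniformly continuous. For $n\ge0$ put
$$X_n=\{x\in(0,1)\,;\,f^j(x)\notin C\text{ for }0\le j<n\},\qquad X=\bigcap_{n\ge0}X_n.$$
Since $f$ is finite-to-one, $[0,1]\setminus X_n$ is finite and $[0,1]\setminus X$ is countable. The iterate $f^n$ maps each component of $X_n$ diffeomorphically onto an open subinterval of $(0,1)$.

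For $x\in X$ we write $x_n=f^n(x)$ and $\co(x)=\{x_n\,;\,n\ge0\}$. As $f^k$ is continuous on the open set $X_k$,
\begin{equation}\label{EqInv}
f^k\big(\omega(x)\cap X_k\big)\subset\omega(x).
\end{equation}
Since $\overline{\co(x)}=\co(x)\cup\omega(x)$, it follows that
\begin{equation}\label{EqSub}
\omega(z)\subset\omega(x)\quad\text{for every }z\in X\cap\overline{\co(x)}.
\end{equation}

A \emph{homterval} is a nonempty open interval $J\subset X$. We call it \emph{shrinking} if $|f^n(J)|\to0$. For any homterval $J$, the uniform continuity of the branches gives
\begin{equation}\label{EqUC}
|f^{n_i}(J)|\to0\quad\Longrightarrow\quad|f^{n_i+j}(J)|\to0\ \text{ for each fixed }j\ge0.
\end{equation}
In particular, $J$ is shrinking as soon as $|f^n(J)|\to0$ along an arithmetic progression. The next statement is a variant of the classical homterval lemma (see \cite{MvS}).

\begin{Lemma}[Homtervals]\label{LemHom}
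Let $J$ be a homterval.
\begin{enumerate}
\item[(a)] If $\liminf_n|f^n(J)|=0$, then $J$ is shrinking.
\item[(b)] Every $x\in J$ with infinite orbit lies in a shrinking homterval.
\end{enumerate}
\end{Lemma}

\begin{proof}
If the intervals $f^n(J)$ are pairwise disjoint, then $J$ is shrinking and we are done. Otherwise $f^a(J)$ meets $f^{a+p}(J)$ for some $a\ge0$ and $p\ge1$. Then $H=\bigcup_{k\ge0}f^{a+kp}(J)$ is a homterval with $f^p(H)\subset H$, and $F=f^{2p}:H\to H$ is increasing.

(a) Extend $F$ continuously to $\overline H$. The endpoints of $F^k(f^a(J))$ form two orbits of an increasing map, so they converge. Hence $|f^{a+2pk}(J)|$ has a limit as $k\to\infty$. By hypothesis, $|f^{n_i}(J)|\to0$ along some $n_i\to\infty$, which we may take in one residue class modulo $2p$. By \eqref{EqUC} we may shift this class to that of $a$. So the limit is $0$, and $J$ is shrinking.

(b) As $F(x_a)\ne x_a$, there is an open interval $W$ with $x\in W\subset J$ such that $V=f^a(W)$ is disjoint from $F(V)$. Since $F$ is increasing, the intervals $F^k(V)$ follow one another in monotone order and are pairwise disjoint. So their lengths tend to $0$, and $W$ is shrinking.
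\end{proof}

The Schwarzian derivative is used only in the next two lemmas. The chain rule $S(g\circ h)=(Sg\circ h)(h')^2+Sh$ shows that, for $n\ge1$, we have $Sf^n<0$ on $X_n$, and $Sg>0$ for every inverse branch $g$ of $f^n$.

\begin{Lemma}\label{LemPer}
Only countably many points of $X$ have a finite orbit.
\end{Lemma}

\begin{proof}
Let $n\ge1$. If $q\in X_n$ were a non-isolated fixed point of $f^n$, then by Taylor's formula the first three derivatives of $f^n(t)-t$ would vanish at $q$. This would give $Sf^n(q)=0$. So $X$ contains only countably many periodic points, and they have only countably many iterated preimages.
\end{proof}

\begin{Lemma}[Koebe's estimate]\label{LemKoebe}
Let $g$ be a $C^3$ diffeomorphism defined on $(y-2\delta,y+2\delta)$ with $Sg\ge0$, and let $B=(y-\delta,y+\delta)$. For every interval $U\subset B$,
$$\frac19\,\frac{|U|}{|B|}\le\frac{|g(U)|}{|g(B)|}\le9\,\frac{|U|}{|B|}.$$
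\end{Lemma}

\begin{proof}
The function $\varphi=|g'|^{-1/2}$ satisfies $\varphi''=-\frac12\varphi\,Sg$, so it is positive and concave on $(y-2\delta,y+2\delta)$. Therefore $\varphi(v)\ge\varphi(u)/3$, that is, $|g'(v)|\le9|g'(u)|$, for all $u,v\in B$. Now apply the mean value theorem.
\end{proof}

A \emph{side} is a symbol $c_+$ with $c\in C\setminus\{1\}$, or $c_-$ with $c\in C\setminus\{0\}$. There are $2d+2$ sides. By piecewise monotonicity, the limits
$$f^k(c_\pm)=\lim_{\varepsilon\searrow0}f^k(c\pm\varepsilon)\qquad(k\ge0)$$
exist. Let $\co(c_\pm)$ be the set of terms of this sequence and $\omega(c_\pm)$ its set of limit points.

We call $c_+$ \emph{shrinking} if some interval $(c,b)$ is a shrinking homterval. In that case
\begin{equation}\label{EqSame}
\omega(z)=\omega(c_+)\quad\text{for every }z\in(c,b]\cap X,
\end{equation}
because $f^k(z)$ and $f^k(c_+)$ both lie in the closure of $f^k((c,b))$. The same definition and remark apply to $c_-$. To each side $s$ we attach one compact set:
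$$K(s)=\begin{cases}\omega(s)&\text{if $s$ is shrinking,}\\[2pt]
\overline{\co(s)}&\text{otherwise.}\end{cases}$$

\section{Monotone branches and a dichotomy for limit sets}\label{SecDich}

For $x\in X$ and $n\ge1$, let $Z_n(x)$ be the component of $X_n$ containing $x$, and put
$$r_n(x)=\dist\big(x_n,\,\partial f^n(Z_n(x))\big).$$

\begin{Proposition}\label{PropSmall}
If $x\in X$ and $r_n(x)\to0$, then $\omega(x)$ is the union of some of the $2d+2$ sets $K(s)$.
\end{Proposition}

\begin{proof}
Given $y\in\omega(x)$, we must find a side $s$ with $y\in K(s)\subset\omega(x)$.

For each $n\ge1$, the interval $Z_n(x)$ has an endpoint $a$ such that $f^n$ maps the open interval between $a$ and $x$ onto an interval of length $r_n(x)$. As $a\notin X_n$, there is a first time $m<n$ at which $c=f^m(a)\in C$. Then $f^m$ maps the interval between $a$ and $x$ onto the interval between $c$ and $x_m$.

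Apply this along a sequence $n_i\to\infty$ with $x_{n_i}\to y$, and write $k_i=n_i-m_i$. After passing to a subsequence, $c$ does not depend on $i$ and all the $x_{m_i}$ lie on the same side of $c$, say the right. Thus
\begin{equation}\label{EqShadow}
(c,x_{m_i}]\subset X_{k_i}\qquad\text{and}\qquad\big|f^{k_i}\big((c,x_{m_i}]\big)\big|=r_{n_i}(x)\to0.
\end{equation}
The endpoints of this image are $f^{k_i}(c_+)$ and $x_{n_i}$, so $f^{k_i}(c_+)\to y$. We show that $s=c_+$ works by looking at the closest approach of the orbit to this side,
$$z=\inf\{x_m\,;\,m\ge0,\ x_m>c\}\in\overline{\co(x)}.$$

\emph{Case 1: $z=c$.} A subsequence of the orbit decreases to $c$. Applying $f^k$ to it gives $f^k(c_+)\in\omega(x)$ for every $k\ge0$. Hence $y\in\overline{\co(c_+)}\subset\omega(x)$, which is the claim if $c_+$ is not shrinking. If $c_+$ is shrinking, then the orbit of $x$ enters a shrinking homterval $(c,b)$, and \eqref{EqSame} gives $y\in\omega(x)=\omega(c_+)=K(c_+)$.

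\emph{Case 2: $z>c$.} Every interval $(c,x_{m_i}]$ contains $(c,z]$. By \eqref{EqShadow}, the positive numbers $|f^{k_i}((c,z))|$ tend to $0$, which forces $k_i\to\infty$. It follows that $y\in\omega(c_+)$ and that $(c,z]\subset\bigcap_iX_{k_i}=X$. By Lemma~\ref{LemHom}(a), the homterval $(c,z)$ is shrinking. Since $z\in X\cap\overline{\co(x)}$, we obtain from \eqref{EqSame} and \eqref{EqSub} that
\[
y\in K(c_+)=\omega(c_+)=\omega(z)\subset\omega(x).\qedhere
\]
\end{proof}

We now define the set $N$. For each nonempty open interval $U$ with rational endpoints, let
$$E_U=\{x\in X\,;\,\co(x)\cap U=\emptyset\},\qquad N_U=\{x\in E_U\,;\,E_U\text{ is porous at }x\}.$$
Each $N_U$ is porous. Let $N$ be the union of all the $N_U$, the set $[0,1]\setminus X$, and the set of points of $X$ with finite orbit. The last two sets are countable (Lemma~\ref{LemPer}), so $N$ is $\sigma$-porous.

\begin{Proposition}\label{PropLarge}
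If $x\in[0,1]\setminus N$ and $r_n(x)\not\to0$, then $\omega(x)$ contains a neighborhood of a point of $\cc_f$.
\end{Proposition}

\begin{proof}
By compactness, there are $\delta>0$, a point $y$ and a sequence $n_i\to\infty$ with $r_{n_i}(x)\ge3\delta$ and $|x_{n_i}-y|\le\delta/2$. The inverse $g_i$ of $f^{n_i}|_{Z_{n_i}(x)}$ is then defined on $(y-2\delta,y+2\delta)$, and Lemma~\ref{LemKoebe} applies to it. Put $B=(y-\delta,y+\delta)$ and $B_i=g_i(B)$, so that $x\in B_i\subset X_{n_i}$.

\emph{Step 1: $x$ lies in no homterval.} Otherwise, by Lemma~\ref{LemHom}(b), it lies in a shrinking homterval $W$. For large $i$ we have $f^{n_i}(W)\subset B$ and $W=g_i(f^{n_i}(W))$. As $|B_i|\le1$, Lemma~\ref{LemKoebe} gives $|W|\le9|f^{n_i}(W)|/|B|\to0$, which is absurd.

\emph{Step 2: $|B_i|\to0$.} Both components of $B\setminus\{x_{n_i}\}$ have length at least $|B|/4$. By Lemma~\ref{LemKoebe}, both components of $B_i\setminus\{x\}$ have length at least $|B_i|/36$. If $|B_i|\not\to0$, some fixed open interval around $x$ would lie in infinitely many $X_{n_i}$. It would be a homterval, contrary to Step~1.

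\emph{Step 3: $B\subset\omega(x)$.} If not, some open subinterval of $B$ contains only finitely many points of $\co(x)$. Hence $x\in E_U$ for some $U\subset B$ with rational endpoints. The intervals $g_i(U)\subset B_i$ are disjoint from $E_U$, and $|g_i(U)|/|B_i|\ge|U|/(9|B|)$. By Step~2, $E_U$ is porous at $x$, contrary to $x\notin N$.

Finally, $B$ is not a homterval, since otherwise $B_i$ would be a homterval containing $x$. Let $k\ge0$ be the first time at which $f^k(B)$ meets $C$. Then $B\subset X_k$, so $f^k(B)$ is an open subinterval of $(0,1)$ and contains a point of $\cc_f$. By Step~3 and \eqref{EqInv}, it is contained in $\omega(x)$.
\end{proof}

\section{Proof of the finiteness theorems}\label{SecProof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $\cf=\{\omega(x)\,;\,x\in[0,1]\setminus N\}$. By Proposition~\ref{PropSmall}, the points with $r_n(x)\to0$ contribute at most $2^{2d+2}-1$ members. By Proposition~\ref{PropLarge}, every other member contains a neighborhood of one of the $d$ points of $\cc_f$.

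As in \cite[Section~2]{BPP}, each of these $d$ points accounts for at most one member. Indeed, let $x,x'\in X$ and suppose that $\omega(x)$ and $\omega(x')$ contain a common open interval. Some $x_n$ lies in this interval, so $\omega(x)=\omega(x_n)\subset\omega(x')$ by \eqref{EqSub}. By symmetry, $\omega(x)=\omega(x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
For $A\in\cf$, let $Y_A=\{x\in X\,;\,\omega(x)=A\}$. This is a Borel set: it is defined by the conditions $\dist(x_n,A)\to0$ and $\liminf_n|x_n-a|=0$ for $a$ in a countable dense subset of $A$. Let $A_1,\dots,A_n$ be the members of $\cf$ with $\leb(Y_A)>0$. Since $\cf$ is finite and $N$ is null, $\omega(x)\in\{A_1,\dots,A_n\}$ for almost every $x$. Each $A_j$ is an attractor, because $Y_{A_j}$ is contained in $\beta(A_j)$ and is disjoint from $\beta(A')$ for every closed $A'\subsetneq A_j$.
\end{proof}

\subsubsection*{Further comments}
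Every attractor $A$ of $f$ is a union of members of $\cf$. Indeed, the union of the members contained in $A$ is closed, and its basin agrees with that of $A$ outside $N$. So the collection of all attractors of $f$ is finite as well.

Since $N$ is meager, this remark and the proof of Theorem~\ref{ThmA} remain valid when ``null'' is replaced by ``meager'' throughout, including in the definition of an attractor. Thus $f$ has only finitely many \emph{topological} attractors, and the limit set of a residual set of points is one of them. The finiteness of topological attractors for discontinuous maps was raised as a question in \cite{BPP}. Pinheiro \cite{Pi} proved it for the non-periodic attractors of non-flat piecewise $C^2$ maps with finitely many periodic points of each period. Theorem~\ref{ThmB} shows that, when the Schwarzian derivative is negative, non-flatness is not needed.

\begin{thebibliography}{99}

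\bibitem{BL89} A.~M.~Blokh and M.~Yu.~Lyubich, \emph{Ergodic properties of transformations of an interval}, Funct. Anal. Appl. \textbf{23} (1989), 48--49.

\bibitem{BL91} A.~M.~Blokh and M.~Yu.~Lyubich, \emph{Measurable dynamics of $S$-unimodal maps of the interval}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{24} (1991), 545--573.

\bibitem{BM} A.~Blokh and M.~Misiurewicz, \emph{Wild attractors of polymodal negative Schwarzian maps}, Comm. Math. Phys. \textbf{199} (1998), 397--416.

\bibitem{BPP} P.~Brand\~ao, J.~Palis and V.~Pinheiro, \emph{On the finiteness of attractors for one-dimensional maps with discontinuities}, arXiv:1401.0232.

\bibitem{BPP19} P.~Brand\~ao, J.~Palis and V.~Pinheiro, \emph{On the finiteness of attractors for piecewise $C^2$ maps of the interval}, Ergodic Theory Dynam. Systems \textbf{39} (2019), 1784--1804.

\bibitem{GJ} J.~Guckenheimer and S.~Johnson, \emph{Distortion of $S$-unimodal maps}, Ann. of Math. (2) \textbf{132} (1990), 71--130.

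\bibitem{GW} J.~Guckenheimer and R.~F.~Williams, \emph{Structural stability of Lorenz attractors}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{50} (1979), 59--72.

\bibitem{Ke} G.~Keller, \emph{Exponents, attractors and Hopf decompositions for interval maps}, Ergodic Theory Dynam. Systems \textbf{10} (1990), 717--744.

\bibitem{Ly} M.~Lyubich, \emph{Ergodic theory for smooth one-dimensional dynamical systems}, Stony Brook IMS preprint 1991/11, arXiv:math/9201286.

\bibitem{Ma} M.~Martens, \emph{Distortion results and invariant Cantor sets of unimodal maps}, Ergodic Theory Dynam. Systems \textbf{14} (1994), 331--349.

\bibitem{MvS} W.~de~Melo and S.~van~Strien, \emph{One-Dimensional Dynamics}, Springer, Berlin, 1993.

\bibitem{Mi} J.~Milnor, \emph{On the concept of attractor}, Comm. Math. Phys. \textbf{99} (1985), 177--195.

\bibitem{Pa} J.~Palis, \emph{A global view of dynamics and a conjecture on the denseness of finitude of attractors}, Ast\'erisque \textbf{261} (2000), 335--347.

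\bibitem{Pi} V.~Pinheiro, \emph{Topological and statistical attractors for interval maps}, arXiv:2109.04579.

\bibitem{Si} D.~Singer, \emph{Stable orbits and bifurcation of maps of the interval}, SIAM J. Appl. Math. \textbf{35} (1978), 260--267.

\bibitem{StP} M.~St.~Pierre, \emph{Topological and measurable dynamics of Lorenz maps}, Dissertationes Math. \textbf{382} (1999).

\bibitem{vSV} S.~van~Strien and E.~Vargas, \emph{Real bounds, ergodicity and negative Schwarzian for multimodal maps}, J. Amer. Math. Soc. \textbf{17} (2004), 749--782.

\end{thebibliography}

\end{document}
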